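\documentclass[reqno,11pt]{amsart}
\usepackage{times}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\p}{\partial}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\V}{\mathbf{v}}
\newcommand{\U}{\mathbf{u}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title[Lipschitz stability for regime-switching volatilities]{A short proof of
Lipschitz stability for the volatility in a regime-switching local volatility
model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellassoued, Brummelhuis, Cristofol and Soccorsi showed that the local
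volatilities of a regime-switching model depend in a Lipschitz way on the
prices of state-contingent European calls of a single maturity. We give a short
proof, in which Gronwall's inequality in the strike variable and an
interpolation inequality replace their Carleman estimate and compactness
argument. The volatilities need only be Lipschitz functions of the log-price.
\end{abstract}

\maketitle

\section{Introduction and main result}

A diffusion model for a traded asset turns a volatility function into option
prices, by way of a parabolic equation. Markets quote the prices and not the
volatility, so calibrating the model means recovering a coefficient of that
equation from partial knowledge of a solution. Starting from Dupire's equation
\cite{Dup}, Bouchouev and Isakov \cite{BI1,BI2} studied this inverse problem for
a time-independent local volatility and calls of one maturity, and obtained
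uniqueness and stability results in H\"older spaces. Bellassoued, Brummelhuis,
Cristofol and Soccorsi \cite{BBCS} proved a Lipschitz estimate in Sobolev norms
for \emph{regime-switching} models, in which a Markov chain selects one of
several local volatility functions. The purpose of this paper is to give a much
shorter proof of their theorem, under weaker regularity assumptions.
\medskip

We keep the model of \cite{BBCS}, and count time from the date at which prices
are observed. Let $(X_t)_{t\geq0}$ be a Markov chain on $\{e_1,\dots,e_n\}$ with
generator $B=(b_{ij})$, in the convention
$\mathbb{P}(X_t=e_i\mid X_0=e_j)=(e^{tB})_{ij}$. The chain is
\emph{irreducible} if all these probabilities are positive for $t>0$. In state
$e_i$ the interest rate is $r(e_i)=r_i$, the dividend rate is $q(e_i)=q_i$ and
the local volatility is $\sigma(S,e_i)=\sigma_i(S)$. We write $R$, $Q$ and
$\Sigma(S)$ for the diagonal matrices with these entries. The price of the asset
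follows
\begin{equation}\label{eq:model}
dS_t=\big(r(X_t)-q(X_t)\big)S_t\,dt+\sigma(S_t,X_t)S_t\,dW_t,
\qquad S_0=S^*>0,\quad X_0=e_{j^*},
\end{equation}
where $W$ is a Brownian motion independent of $X$. We call $\Sigma$
\emph{admissible} if
\begin{equation}\label{eq:ell}
0<\sigma_{\min}\leq\sigma_i(S)\leq\sigma_{\max}<\infty,
\qquad S>0,\quad i=1,\dots,n,
\end{equation}
and if $y\mapsto\Sigma(e^y)$ is Lipschitz on $\R$; its Lipschitz constant is
denoted by $\Lip(\Sigma)$. The equation for $\ln S_t$ then has bounded Lipschitz
coefficients, and hence a unique strong solution.

Let $\epsilon_i$ be the indicator function of $\{e_i\}$ and let
$D_\tau=\exp(-\int_0^\tau r(X_t)\,dt)$. The data are the call prices
\begin{equation}\label{eq:data}
C^*_\Sigma(K,\epsilon_i)
=\E\big[D_{\tau_*}\,\epsilon_i(X_{\tau_*})\,(S_{\tau_*}-K)_+\big],
\qquad i=1,\dots,n,
\end{equation}
for one time to maturity $\tau_*>0$ and for strikes $K$ in an interval. As in
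\cite{BBCS}, the parameters $n$, $B$, $R$, $Q$ and $S^*$ are fixed, and we do
not list them when describing the dependence of constants. The norm of a
diagonal matrix is that of the vector of its diagonal entries.

\begin{theorem}\label{T1}
Let the Markov chain be irreducible, and let $I\Subset J\Subset(0,\infty)$ be
intervals, with $J$ open. If $\Sigma_1$ and $\Sigma_2$ are admissible and
coincide outside $I$, then
\begin{equation}\label{eq:T1}
\norm{\Sigma_1-\Sigma_2}^2_{L^2(I)}\leq C\sum_{i=1}^n
\norm{C^*_{\Sigma_1}(\cdot,\epsilon_i)-C^*_{\Sigma_2}(\cdot,\epsilon_i)}^2_{H^2(J)},
\end{equation}
where $C$ depends only on $\sigma_{\min}$, $\sigma_{\max}$, $\Lip(\Sigma_2)$,
$I$, $J$ and $\tau_*$.
\end{theorem}

This contains Theorem 1.1 of \cite{BBCS}, which assumes
$\Sigma_1(e^y)\in C^1_b(\R)$ and $\Sigma_2(e^y)\in C^{2,\alpha}_b(\R)$. It also
gives the dependence of the constant stated there: since $\Sigma_1=\Sigma_2$
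outside $I$, the $C^1$-norm of $\Sigma_1$ on $J$ and the $C^{2,\alpha}$-norm of
$\Sigma_2(e^y)$ bound both volatilities, as well as $\Lip(\Sigma_2)$. The
authors of \cite{BBCS} suggested that $C^1_b$ regularity of both volatilities
might be enough, and Theorem \ref{T1} confirms this.

The same argument covers volatilities which do not coincide anywhere.

\begin{theorem}\label{T2}
Let the Markov chain be irreducible, and let $J_0\subset J\Subset(0,\infty)$ be
non-empty open intervals. If $\Sigma_1$ and $\Sigma_2$ are admissible and
$\Sigma_1-\Sigma_2\in L^2(\R_{>0},dS/S)$, then
\begin{multline}\label{eq:T2}
\norm{\Sigma_1-\Sigma_2}^2_{L^2(J)}\leq C\Big(\sum_{i=1}^n
\norm{C^*_{\Sigma_1}(\cdot,\epsilon_i)-C^*_{\Sigma_2}(\cdot,\epsilon_i)}^2_{H^2(J)}\\
+\norm{\Sigma_1-\Sigma_2}^2_{L^2(J_0)}
+\norm{\Sigma_1-\Sigma_2}^2_{L^2(\R_{>0}\setminus J,\,dS/S)}\Big),
\end{multline}
where $C$ depends only on $\sigma_{\min}$, $\sigma_{\max}$, $\Lip(\Sigma_2)$,
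$J_0$, $J$ and $\tau_*$.
\end{theorem}

Theorem \ref{T1} follows on choosing $J_0\subset J\setminus I$. The same choice
gives the inequality of \cite[Theorem 1.2]{BBCS}, with a constant as above,
without its $H^1$ term and without the hypothesis $S^*\notin I$.
\medskip

The idea of the proof is as follows. Let $\w_k$ be the $k$-th derivative, with
respect to maturity, of the difference of the two vectors of prices. Dupire's
equation expresses the unknown in terms of $\w_1$ and the data, and it expresses
$\w_k''$ in terms of $\w_{k+1}$, the unknown and lower order terms. Thus
$\w_1,\dots,\w_m$ solve a system of \emph{ordinary} differential equations in
the log-strike, forced by the data and by $\w_{m+1}$. When we integrate this
system, $\w_{m+1}$ enters with a factor $C^m m^{-2m}$. By analyticity in the
maturity, the norm of $\w_{m+1}$ is at most $C^m m!$ times that of the unknown,
so this term can be absorbed for one fixed large $m$. What remains is a finite
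set of Cauchy data, which we control by interpolation on $J_0$. No step is by
contradiction, so the dependence of the constant can be read off from the proof.
On the other hand, the constant obtained is very large, and the method uses that
there is only one space variable.
\medskip

We finish with the relation to earlier work. The only previous proof of
\eqref{eq:T1} known to us is that of \cite{BBCS}; see \cite{BBCS0} for $n=1$.
Following Imanuvilov and Yamamoto \cite{IY1}, it starts from a parabolic
Carleman estimate. It then uses local energy estimates with Carleman weights,
Schur bounds for the singular source term, and a compactness-uniqueness
argument. A similar scheme was recently applied by Cristofol and Kawano
\cite{CK} to a potential in several dimensions. We need none of these four
tools. We do take from \cite{BI2,BBCS} the reduction to a source problem for the
Dupire equation, the use of analyticity in time, and the role played by the
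positivity of the transition density. Eliminating the unknown by means of a time
derivative is the device of Bukhgeim and Klibanov \cite{BK}.

Solving a one-dimensional heat equation in the space direction goes back to
Holmgren, and has served as a substitute for Carleman estimates in control
theory \cite{MRR,LR}. Our contribution is a truncated form of this idea, Lemma
\ref{L:gronwall}, which together with section \ref{sec:end} yields Lipschitz
stability directly. A different one-dimensional method, which gives uniqueness
by transformation operators, can be found in \cite{IY2}. Our treatment of the
direct problem uses standard techniques; for example, Lin and Lin \cite{LL} also
integrate the resolvent identity over a contour to obtain bounds by the
$L^2$-norm of a difference of coefficients. No result of \cite{BBCS} is assumed.
Apart from textbook material, we quote only the Gaussian lower bound for a
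scalar diffusion, on which \cite{BBCS} relies as well.

\section{The Dupire system}\label{sec:dupire}

Let $\Sigma$ be admissible. Put $y=\ln K$ and $A(y)=\frac12\Sigma(e^y)^2$, and
let $\U_A(y,\tau)$ be the column vector with components
\[
u_i(y,\tau)=\E\big[D_\tau\,\epsilon_i(X_\tau)\,(S_\tau-e^y)_+\big].
\]
Its initial value $\f=\U_A(\cdot,0)$ is bounded and does not depend on $A$. With
$\kappa=\max_i(|r_i|+|q_i|)$, the usual moment bounds for \eqref{eq:model} read
\begin{equation}\label{eq:moments}
D_\tau\leq e^{\kappa\tau},\qquad \E[D_\tau S_\tau]\leq S^*e^{\kappa\tau},
\qquad \E\sup_{t\leq\tau}S_t^2<\infty .
\end{equation}
Hence $0\leq u_i\leq S^*e^{\kappa\tau}$. Also $u_i$ is continuous in $\tau$,
since $X$ almost surely does not jump at a given time. The Dupire operator is
\begin{equation}\label{eq:L}
\LL_A\z=A(\z''-\z')-(R-Q)\z'+(B-Q)\z ,
\end{equation}
where primes denote derivatives in $y$. We need the regime-switching Dupire
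equation $\p_\tau\U_A=\LL_A\U_A$ of \cite{BBCS} (see also \cite{ECS}) only after
a Laplace transform.

\begin{theorem}\label{T:dupire}
For real $\lambda>\kappa$, the function
$\hat\U_A=\int_0^\infty e^{-\lambda\tau}\U_A(\cdot,\tau)\,d\tau$ belongs to
$W^{2,\infty}(\R)^n$ and satisfies $(\lambda-\LL_A)\hat\U_A=\f$.
\end{theorem}

The proof is an application of It\^o's formula, and is given in Appendix
\ref{app:dupire}.

We now restate Theorem \ref{T2} in the variable $y$. Let $A_1$ and $A_2$
correspond to $\Sigma_1$ and $\Sigma_2$, and put
\[
\Omega=\ln J,\qquad\omega=\ln J_0,\qquad G=A_1-A_2,\qquad
\w=\U_{A_1}-\U_{A_2}.
\]
By \eqref{eq:ell}, $|G(y)|$ lies between $\sigma_{\min}$ and $\sigma_{\max}$
times $|(\Sigma_1-\Sigma_2)(e^y)|$. Sobolev norms on $J$ and on $\Omega$ are
equivalent under $K=e^y$. It is therefore enough to prove that, when
$G\in L^2(\R)$,
\begin{equation}\label{eq:goal}
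\norm{G}_{L^2(\R)}\leq C\big(\norm{\w(\cdot,\tau_*)}_{H^2(\Omega)}
+\norm{G}_{L^2(\omega)}+\norm{G}_{L^2(\R\setminus\Omega)}\big).
\end{equation}
From now on, all constants depend only on the quantities listed in Theorem
\ref{T2}.

\section{Resolvent estimates for the Dupire system}\label{sec:res}

To accommodate bounded functions we use the weight $\rho(y)=e^{-|y|}$. Let
$\langle\cdot,\cdot\rangle$ be the inner product of
$L^2(\R,\rho\,dy;\mathbb{C}^n)$. For $j=0,1,2$, let $H^j_\rho$ be the
corresponding Sobolev space, with norm $\norm{\cdot}_j$. The Sobolev inequality
on $\R$, applied to $\rho^{1/2}\z$ and to $\rho^{1/2}\z'$, gives
\begin{equation}\label{eq:sob}
\sup_{\R}\,\rho^{1/2}\big(|\z|+|\z'|\big)\leq C\norm{\z}_2 .
\end{equation}

\begin{lemma}\label{L:res}
There is a constant $\lambda_0\geq1$ such that, for $|\lambda|\geq\lambda_0$ and
$|\arg\lambda|\leq3\pi/4$, the operator $\lambda-\LL_A:H^2_\rho\to H^0_\rho$ is
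bijective and
\begin{equation}\label{eq:res}
|\lambda|\,\norm{\z}_0+\norm{\z}_2\leq C\norm{(\lambda-\LL_A)\z}_0,
\qquad \z\in H^2_\rho .
\end{equation}
\end{lemma}

\begin{proof}
After multiplication by $A^{-1}$, the equation $(\lambda-\LL_A)\z=\h$ has the
weak form
\[
a(\z,\varphi):=\lambda\langle A^{-1}\z,\varphi\rangle+\langle\z',\varphi'\rangle
+\langle M_1\z'+M_0\z,\varphi\rangle=\langle A^{-1}\h,\varphi\rangle,
\qquad\varphi\in H^1_\rho,
\]
where $M_1=(1+\rho'/\rho)I_n+A^{-1}(R-Q)$ and $M_0=A^{-1}(Q-B)$ are bounded. For
$\alpha,\beta\geq0$ and $|\arg\lambda|\leq3\pi/4$ we have
$|\lambda\alpha+\beta|\geq\cos(3\pi/8)(|\lambda|\alpha+\beta)$. So there is a
$c>0$ such that, for large $|\lambda|$,
\[
|a(\z,\z)|\geq2c\big(|\lambda|\,\norm{\z}_0^2+\norm{\z'}_0^2\big)
-C\norm{\z}_0\norm{\z}_1
\geq c\big(|\lambda|\,\norm{\z}_0^2+\norm{\z'}_0^2\big).
\]
By the Lax--Milgram lemma there is a unique weak solution $\z\in H^1_\rho$, and
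taking $\varphi=\z$ gives $|\lambda|\,\norm{\z}_0+\norm{\z'}_0\leq C\norm{\h}_0$.
The equation itself then gives $\norm{\z''}_0\leq C\norm{\h}_0$.
\end{proof}

Let $\Gamma$ consist of the two rays $2\lambda_0+te^{\pm2\pi\mathrm{i}/3}$,
$t\geq0$, oriented upwards. It lies in the region covered by Lemma \ref{L:res}.
We recall the generation theorem for analytic semigroups
\cite[Chapter 1, Theorem 7.7]{Pazy}: a densely defined operator $L$ whose
resolvent exists and is $O(1/|\lambda|)$ in that region generates the strongly
continuous semigroup
$\frac{1}{2\pi\mathrm{i}}\int_\Gamma e^{\lambda\tau}(\lambda-L)^{-1}d\lambda$,
and the Laplace transform of this semigroup is the resolvent. By Theorem
\ref{T:dupire}, the continuous, exponentially bounded $H^0_\rho$-valued
functions $\U_A(\cdot,\tau)$ and $e^{\tau\LL_A}\f$ have the same Laplace
transform for large real $\lambda$. They are therefore equal:
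\begin{equation}\label{eq:contour}
\U_A(\cdot,\tau)=\frac{1}{2\pi\mathrm{i}}\int_\Gamma
e^{\lambda\tau}\,\hat\U_A(\lambda)\,d\lambda,
\qquad\text{where }\hat\U_A(\lambda)=(\lambda-\LL_A)^{-1}\f .
\end{equation}
By \eqref{eq:res}, $\norm{\hat\U_A(\lambda)}_2\leq C$ on $\Gamma$. For $\tau>0$
the integral thus converges in $H^2_\rho$, and may be differentiated in $\tau$
any number of times.

\section{A stability estimate for the linearized problem}\label{sec:lin}

Let $\V=\U_{A_2}''-\U_{A_2}'$. We work with the $\R^n$-valued functions of $y$
\[
\w_k=\p_\tau^k\w(\cdot,\tau_*),\qquad \V_k=\p_\tau^k\V(\cdot,\tau_*),
\qquad k\geq0 ,
\]
of which $\w_0$ is the one that is observed. The next two lemmas contain all
that we need from the direct problem.

\begin{lemma}\label{L:analytic}
There is a constant $N\geq1$ such that, for all $k\geq0$,
\begin{gather}
\w_{k+1}=\LL_{A_1}\w_k+G\V_k ,\label{eq:chain}\\
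\norm{\V_k}_{L^\infty(\Omega)}\leq N^{k+1}k!\,,\qquad
\norm{\w_k}_{H^2(\Omega)}\leq N^{k+1}k!\,\norm{G}_{L^2(\R)} .\label{eq:analytic}
\end{gather}
\end{lemma}

\begin{proof}
For $\lambda\in\Gamma$ put $\hat\w=\hat\U_{A_1}-\hat\U_{A_2}$ and
$\hat\V=\hat\U_{A_2}''-\hat\U_{A_2}'$. The equations for $\hat\U_{A_1}$ and
$\hat\U_{A_2}$ give
\[
(\lambda-\LL_{A_1})\hat\w=G\hat\V,\qquad
A_2\hat\V=(\lambda-B+Q)\hat\U_{A_2}+(R-Q)\hat\U_{A_2}'-\f .
\]
The second identity and \eqref{eq:sob} show that
$\rho^{1/2}|\hat\V|\leq C|\lambda|$ on $\R$. The first identity and
\eqref{eq:res} then show that
\[
\norm{\hat\w}_2\leq C\norm{G\hat\V}_0\leq C|\lambda|\,\norm{G}_{L^2(\R)} .
\]
By \eqref{eq:contour}, $\w_k$ and $\V_k$ are the integrals of $\hat\w$ and
$\hat\V$ against $\lambda^ke^{\lambda\tau_*}d\lambda/(2\pi\mathrm{i})$. So the
first identity yields \eqref{eq:chain}. The bounds \eqref{eq:analytic} follow
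because $\rho$ is bounded below on $\Omega$ and, with $s=2\lambda_0+t$,
\[
\int_\Gamma|\lambda|^{k+1}|e^{\lambda\tau_*}|\,|d\lambda|
\leq2e^{3\lambda_0\tau_*}\int_0^\infty s^{k+1}e^{-s\tau_*/2}\,ds
=2e^{3\lambda_0\tau_*}\Big(\frac{2}{\tau_*}\Big)^{k+2}(k+1)!\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:pos}
There is a constant $c>0$ such that every component of $\V_0$ is at least $c$
almost everywhere on $\Omega$.
\end{lemma}

This is proved in Appendix \ref{app:pos} by conditioning on the Markov chain. It
is the only place where irreducibility and the size of $\Lip(\Sigma_2)$ matter.
We come to the main step.

\begin{lemma}\label{L:gronwall}
There are constants $m\in\mathbb{N}$ and $C>0$ such that, for every
$y_0\in\Omega$,
\begin{equation}\label{eq:main}
\norm{G}_{L^2(\Omega)}\leq C\Big(\norm{\w_0}_{H^2(\Omega)}
+\sum_{k=1}^m\big(|\w_k(y_0)|+|\w_k'(y_0)|\big)\Big)
+\frac12\norm{G}_{L^2(\R)} .
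\end{equation}
\end{lemma}

\begin{proof}
Let $m\geq2N$ be an integer, to be fixed at the end; the constants below do not
depend on it. Consider the absolutely continuous function
\[
F(y)=\sum_{k=1}^m m^{-2k}\big(m|\w_k(y)|+|\w_k'(y)|\big),\qquad y\in\Omega .
\]
Since $G$ is diagonal, Lemma \ref{L:pos} and \eqref{eq:chain} with $k=0$ give,
almost everywhere on $\Omega$,
\begin{equation}\label{eq:G}
|G|\leq C|G\V_0|=C|\w_1-\LL_{A_1}\w_0|\leq C\big(mF+|\LL_{A_1}\w_0|\big).
\end{equation}
Solving \eqref{eq:chain} for $\w_k''$ and using \eqref{eq:analytic}, we get
\[
|\w_k''|\leq C\big(|\w_k|+|\w_k'|+|\w_{k+1}|+N^{k+1}k!\,|G|\big).
\]
We multiply by $m^{-2k}$ and sum. By a shift of the index, and because
$k!\leq m^k$ for $k\leq m$,
\[
\sum_{k=1}^m m^{-2k}|\w_{k+1}|\leq mF+m^{-2m}|\w_{m+1}|,\qquad
\sum_{k=1}^m m^{-2k}N^{k+1}k!\leq N\sum_{k\geq1}\Big(\frac Nm\Big)^k\leq N .
\]
Together with \eqref{eq:G}, this gives
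\[
|F'|\leq\sum_{k=1}^m m^{-2k}\big(m|\w_k'|+|\w_k''|\big)
\leq C\big(mF+|\LL_{A_1}\w_0|+m^{-2m}|\w_{m+1}|\big).
\]
Gronwall's inequality, applied on each side of $y_0$, now yields
\[
\sup_\Omega F\leq Ce^{Cm}\Big(F(y_0)+\norm{\w_0}_{H^2(\Omega)}
+m^{-2m}\norm{\w_{m+1}}_{L^2(\Omega)}\Big).
\]
By \eqref{eq:analytic} and $(m+1)!\leq2m^m$, the last term in the parentheses is
at most $2N^{m+2}m^{-m}\norm{G}_{L^2(\R)}$. Returning to \eqref{eq:G}, we obtain
a constant $C_1$, independent of $m$, such that
\[
\norm{G}_{L^2(\Omega)}\leq C_1^m\Big(F(y_0)+\norm{\w_0}_{H^2(\Omega)}
+m^{-m}\norm{G}_{L^2(\R)}\Big).
\]
Fixing an integer $m\geq2\max(N,C_1)$ proves \eqref{eq:main}.
\end{proof}

\section{End of the proof of Theorems \ref{T1} and \ref{T2}}\label{sec:end}

It remains to remove the Cauchy data from \eqref{eq:main}. The integer $m$ is
now fixed, and constants may depend on it. We may assume that $G\neq0$. We will
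only use \eqref{eq:chain}, \eqref{eq:analytic} and \eqref{eq:main}. These
relations, like \eqref{eq:goal}, are unchanged when $G$ and all the $\w_k$ are
divided by the same positive number, with $A_1$ and the $\V_k$ left as they are.
So we may suppose that $\norm{G}_{L^2(\R)}=1$, and our task is to bound
\[
\varepsilon:=\norm{\w_0}_{H^2(\Omega)}+\norm{G}_{L^2(\omega)}
+\norm{G}_{L^2(\R\setminus\Omega)}
\]
from below. We may also suppose that $\varepsilon\leq1$.

Put $d_k=\sup_\omega(|\w_k|+|\w_k'|)$, so that $d_0\leq C\varepsilon$. For
$0\leq k<m$, take the scalar product of \eqref{eq:chain} with
$A_1^{-1}\w_{k+1}$ and integrate over $\omega$. The second order term is
$\int_\omega\w_k''\cdot\w_{k+1}\,dy$, and one integration by parts bounds it by
$(2+|\omega|)\,d_kd_{k+1}$. The other terms are bounded directly, and we find
\[
\norm{\w_{k+1}}^2_{L^2(\omega)}\leq C(d_k+\varepsilon)\,d_{k+1}.
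\]
The Gagliardo--Nirenberg inequality on the interval $\omega$ states that
\[
\sup_\omega\big(|\z|+|\z'|\big)
\leq C\norm{\z}_{L^2(\omega)}^{1/4}\norm{\z}_{H^2(\omega)}^{3/4}.
\]
Since $\norm{\w_{k+1}}_{H^2(\omega)}\leq C$ by \eqref{eq:analytic}, it gives
$d_{k+1}^8\leq C\norm{\w_{k+1}}^2_{L^2(\omega)}$. Hence
$d_{k+1}^7\leq C(d_k+\varepsilon)$, and by induction
$d_k\leq C\varepsilon^{1/7^k}$ for $0\leq k\leq m$. Now \eqref{eq:main}, with
$y_0\in\omega$, shows that
\[
1\leq\norm{G}_{L^2(\Omega)}+\varepsilon\leq C\varepsilon^{1/7^m}+\frac12 .
\]
Thus $\varepsilon\geq(2C)^{-7^m}$. This proves \eqref{eq:goal}, and with it
Theorems \ref{T2} and \ref{T1}. \qed

\appendix

\section{Proof of Theorem \ref{T:dupire}}\label{app:dupire}

We follow the usual probabilistic derivation of Dupire's equation. Define
positive measures $\mu_i$ on $(0,\infty)$ by
\[
\mu_i(g)=\int_0^\infty e^{-\lambda\tau}\,
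\E\big[D_\tau\,\epsilon_i(X_\tau)\,g(S_\tau)\big]\,d\tau .
\]
By \eqref{eq:moments} they have finite mass and finite first moment. The $i$-th
component of $\hat\U_A$ at $y=\ln K$ is $c_i(K)=\int(S-K)_+\,d\mu_i(S)$. In the
sense of distributions,
\begin{equation}\label{eq:BL}
c_i''=\mu_i,\qquad c_i-Kc_i'=\int_{S>K}S\,d\mu_i(S).
\end{equation}
As $c_i$ and $-Kc_i'$ are non-negative, both are bounded.

Let $\varphi\in C_c^\infty(0,\infty)$ and $g(S)=\int(S-K)_+\,\varphi(K)\,dK$.
Then $g'(S)=\int_0^S\varphi(K)\,dK$ and $g''=\varphi$, and $|g(S)|/S$ is
bounded. Apply It\^o's formula to
$e^{-\lambda\tau}D_\tau\epsilon_i(X_\tau)g(S_\tau)$, using that
$\epsilon_i(X_\tau)-\int_0^\tau\sum_jb_{ij}\epsilon_j(X_t)\,dt$ is a martingale.
By \eqref{eq:moments}, the stochastic integrals have mean zero, and the
expectation of the process tends to $0$ as $\tau\to\infty$. Therefore
\[
\lambda\mu_i(g)-\delta_{ij^*}g(S^*)
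=\mu_i\Big(\tfrac12\sigma_i^2S^2\varphi+(r_i-q_i)Sg'-r_ig\Big)
+\sum_jb_{ij}\mu_j(g).
\]
Since $\varphi$ is arbitrary, Fubini's theorem and \eqref{eq:BL} turn this into
the equality of measures
\[
\lambda c_i-\delta_{ij^*}(S^*-K)_+
=\tfrac12\sigma_i^2K^2c_i''-(r_i-q_i)Kc_i'-q_ic_i+\sum_jb_{ij}c_j .
\]
All the other terms being bounded functions, so is $K^2c_i''$. The theorem
follows, because $K\p_K=\p_y$ and $K^2\p_K^2=\p_y^2-\p_y$. \qed

\section{Proof of Lemma \ref{L:pos}}\label{app:pos}

We use the Gaussian lower bound for a scalar diffusion, which goes back to
Aronson \cite{Aronson}. The following form is a special case of
\cite[Theorem 1.2(i)]{MPZ}.

\begin{theorem}\label{T:aronson}
Let $\beta$ and $\gamma$ be Borel functions on $[0,\infty)\times\R$ such that
$|\beta|\leq M$, $M^{-1}\leq\gamma\leq M$ and
$|\gamma(t,x)-\gamma(t,y)|\leq M|x-y|$. If
$dY_t=\beta(t,Y_t)\,dt+\gamma(t,Y_t)\,dW_t$ and $Y_0=x$, then $Y_{\tau_*}$ has a
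density $p$ with $p(y)\geq C^{-1}e^{-C(y-x)^2}$, where $C$ depends only on $M$
and $\tau_*$.
\end{theorem}

Let $S_t$ solve \eqref{eq:model} with $\Sigma=\Sigma_2$, and put $Y_t=\ln S_t$.
Since $X$ and $W$ are independent, conditionally on the path of $X$ the process
$Y$ solves an equation of this type, with
\[
\gamma(t,y)=\sigma(e^y,X_t),\qquad
\beta(t,y)=r(X_t)-q(X_t)-\tfrac12\gamma(t,y)^2 .
\]
The same $M$ serves for every path. So the conditional density of $Y_{\tau_*}$
is bounded below on $\Omega$ by a deterministic constant $c_0>0$.

Let $v^i$ be the $i$-th component of $\V_0$, and let
$0\leq\varphi\in C_c^\infty(\Omega)$. As
$(\p_y^2-\p_y)(e^x-e^y)_+=e^x\delta(y-x)$, the definition of $\U_{A_2}$ gives
\[
\int_\Omega v^i\varphi\,dy
=\E\big[D_{\tau_*}\epsilon_i(X_{\tau_*})\,e^{Y_{\tau_*}}\varphi(Y_{\tau_*})\big]
\geq c_0\,e^{-\kappa\tau_*}\big(e^{\tau_*B}\big)_{ij^*}\int_\Omega e^y\varphi(y)\,dy .
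\]
The chain is irreducible, so $(e^{\tau_*B})_{ij^*}>0$ for every $i$, and the
lemma follows. \qed

\end{document}
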